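\documentclass[12pt]{article}
\usepackage{latexsym,amsmath,amsfonts,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\def\p{\partial}
\def\cD{{\mathcal D}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ord}{ord}
\title{On the order of conservation laws that generate potential
symmetries of evolution equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider potential systems built from any finite number of
conservation laws, of any order, of a scalar evolution equation of
order $n$. We prove that a potential symmetry generating a
one-parameter group involves only conservation laws of order at most
$K(n)$. Here $K(n)=\lfloor (n+2)/4\rfloor$ for even $n$ and
$K(n)=\lfloor (n+5)/4\rfloor$ for odd $n\ge3$, except that $K(4)=2$ and
$K(5)=3$. With $p$ potentials the order is also at most $\max(p,2)$.
Examples show that both bounds are exact, for every $n\ge3$ and every
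$p$.
\end{abstract}

\section{Introductory Remarks}

This paper deals with the evolution equations
\begin{equation}
\label{eq}
u_t=F(t,x,u,u_1,\ldots,u_n),\quad n\ge2,\quad \p F/\p u_n\ne0,
\end{equation}
where $u_i=\p^iu/\p x^i$. A conservation law of (\ref{eq}) is a
relation $D_t\rho=D_x\sigma$ that holds on solutions, taken modulo
trivial ones. Its \emph{order} is the least order of its density
$\rho$. Any $p$ linearly independent conservation laws define the
potential system
\begin{equation}
\label{pot}
u_t=F,\quad v^i_x=\rho^i,\quad v^i_t=\sigma^i,\quad i=1,\ldots,p.
\end{equation}
A symmetry of (\ref{pot}) whose action on $u$ involves the potentials
$v^i$ is called a potential symmetry of (\ref{eq}) \cite{brk}.

Zhdanov \cite{z1} treated one conservation law of order zero. He
showed that point symmetries of (\ref{pot}) are then contact
symmetries of the scalar equation for $v$, and he derived a
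classification procedure from this. The approach was developed further
in \cite{hqz} and carried over to systems in \cite{z2}. It also covers
one conservation law of order one, which Popovych and Sergyeyev
\cite{ps} reduce to order zero by a contact transformation. Systems
with arbitrarily many potentials were studied in \cite{pki} for linear
parabolic equations.

As far as we know, the available general results do not go beyond
densities of order one. Yet an equation of even order can have
conservation laws of order up to $n/2$ \cite{ibr}, and for odd $n$
there is no bound at all, as the Korteweg--de Vries equation shows. So
it was not clear which conservation laws a classification of potential
symmetries has to take into account.

We answer this question for all symmetries that generate one-parameter
groups, whether or not these are groups of point transformations. For
$n\ge3$ put
\begin{equation}
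\label{K}
K(4)=2,\quad K(5)=3,\quad\mbox{and otherwise}\quad
K(n)=\begin{cases}
\lfloor (n+2)/4\rfloor, & n \mbox{ even},\\
\lfloor (n+5)/4\rfloor, & n \mbox{ odd}.
\end{cases}
\end{equation}
Our main result, Theorem \ref{t2}, says that conservation laws of order
greater than $K(n)$ never contribute to such a symmetry, and that
those of order $K(n)$ can. It rests on Theorem \ref{t1}, by which
conservation laws of top order $k\ge3$ contribute only if there are at
least $k$ of them. For one potential we obtain the extension of
Zhdanov's theorem to densities of every order (Theorem \ref{t3}).

At fixed $t$, system (\ref{pot}) is an underdetermined system of
ordinary differential equations. Internal symmetries of such systems
were studied by Anderson, Kamran and Olver \cite{ako} and by Anderson
and Kruglikov \cite{ak}. The use of derived distributions and Cauchy
characteristics below belongs to that theory, and so in essence does
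the case $p=1$ of Theorem \ref{t1}. Linearizing the equation for the
characteristics of conservation laws is also a standard device
\cite{ibr}. What we add is the treatment of any number of potentials
and the exact dependence on $p$ and $n$.

\section{Theoretical Background}

All functions are real-analytic, and we work locally near a generic
point. We write $D=D_x$ and $D_t$ for the total derivatives on
(\ref{pot}), and $\p_j=\p/\p u_j$ with $u_0=u$. Lower indices of
$\rho$ and $F$ denote the derivatives $\p_j$. The order of a function
is the largest $j$ such that it depends on $u_j$. The notation
$f\simeq g$ means that $f-g$ is the total $x$-derivative of a local
function. Angle brackets denote the span over functions.

Let $V$ be the real span of the conservation laws in (\ref{pot}), and
let $k$ be their highest order. For $k\ge1$ let $V'\subset V$ consist
of the laws of order less than $k$. We choose a basis of $V$ that
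extends a basis of $V'$, with densities of least order. The potentials
that do not belong to $V'$ are called \emph{top potentials}. We regard
$\rho=(\rho^1,\ldots,\rho^p)$ as a vector and put
$$
\gamma=\sum_j(-D)^j\rho_j,\quad c=\rho_{kk},\quad
s=\rho_{k-1,k-1}-D\rho_{k,k-1}-2\rho_{k,k-2}.
$$
The vectors $c$ and $s$ are used only for $k\ge2$. We need three
simple facts.

First, the components of $\gamma$ are the characteristics of the
conservation laws. They are linearly independent over ${\mathbb R}$
and satisfy
\begin{equation}
\label{cosym}
D_t\gamma+\ell^*\gamma=0,\qquad \ell=\sum_jF_jD^j,
\end{equation}
where $\ell^*$ is the formal adjoint \cite{olv}. Apply $D_t+\ell^*$ to
a shortest linear relation among them whose coefficients depend on
$t$, one coefficient being $1$. The coefficients turn out to be
constant, so no such relation exists. By the Wronskian criterion,
$\gamma,D\gamma,\ldots,D^{p-1}\gamma$ is a basis of the
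$p$-dimensional space.

Second, if $Dh=0$ for a function $h$ on (\ref{pot}), then $h=h(t)$
(cf.\ \cite{kp}). Indeed, $h$ is annihilated by $D$ and by $\p_N$ for
large $N$. Repeated commutators of these fields give
$\pm(D^j\gamma)\cdot\p_v$ for all $j\ge0$. Hence $h$ is local, and the
claim follows.

Third, a density that is linear in $u_k$ is equivalent to one of lower
order. So the components of $c$ at the top potentials are linearly
independent over ${\mathbb R}$, while the others vanish. Let $C(t)$ be
the real span of the values of $c$ at fixed $t$, and let
$$
r=\dim C(t)\quad\mbox{for generic }t.
$$
Then $r\le\dim V/V'\le p$. By the Wronskian criterion,
$c,Dc,\ldots,D^{r-1}c$ is a basis of $\langle C(t)\rangle$.

A symmetry of (\ref{pot}) is a derivation $Y=\tau D_t+\xi D+\hat Y$,
where $\hat Y$ annihilates $t,x$ and commutes with $D,D_t$. Its
characteristic $\varphi=\hat Yu$ satisfies $D_t\varphi=\ell\varphi$.
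We put
$$
\eta_j=Yu_j=D^j\varphi+\xi u_{j+1}+\tau D^jF,\qquad \psi^i=Yv^i.
$$
If $D_\bullet$ is $D$ or $D_t$, then
\begin{equation}
\label{comm}
Y(D_\bullet h)=D_\bullet(Yh)-(D_\bullet\tau)D_th-(D_\bullet\xi)Dh.
\end{equation}

We call $Y$ \emph{geometric} if the functions $Y^jt$, $Y^jx$, $Y^ju$,
$Y^jv^i$, $j\ge0$, taken together depend on finitely many variables
(cf.\ \cite{tcd}). These functions give the Taylor coefficients of the
transformed variables with respect to the group parameter $\theta$. So
$Y$ is geometric whenever it generates a group in which $t',x',u',v'$
depend on $t,x,v$ and finitely many derivatives of $u$. This includes
all point symmetries of (\ref{pot}).

We say that $Y$ \emph{descends} to a subspace of $V$ if
$\tau,\xi,\eta_j$ and the $\psi^i$ of this subspace do not depend on
the other potentials. Then $Y$ is a symmetry of the smaller potential
system, with the same characteristic $\varphi$.

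Our first task is to realize a geometric symmetry $Y$ on a space of
small dimension. By (\ref{comm}) and induction, $Y^j(D_\bullet h)$ is a
polynomial in the first total derivatives of $Y^it,Y^ix,Y^ih$. Hence
for each $m$ the functions $Y^ju_m$, $j\ge0$, have bounded order.
Formula (\ref{comm}) also gives
$$
\eta_{j+1}=D\eta_j-u_{j+1}D\xi-(D\tau)D^jF .
$$
Fix $J$ larger than $k$ and the orders of $D\xi,D\tau$. Put $d_0=n-1$
if $D\tau\ne0$, and $d_0=0$ otherwise. For $j\ge J$ the last two terms
have order at most $j+1+d_0$. So if $\ord\eta_j-j>d_0$ for some
$j\ge J$, this difference stays the same for all larger $j$. If this
never happens and $D\tau\ne0$, then
$$
\p_{j+n}\eta_{j+1}=\p_{j+n-1}\eta_j-F_nD\tau ,
$$
and $\ord\eta_j=j+n-1$ for large $j$. In both cases there is $d\ge1$
such that $Y$ raises the order of every function of large order by
exactly $d$. This contradicts boundedness. Therefore $\tau=\tau(t)$
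and $\ord\eta_j\le j$ for $j\ge J$.

It follows that for large $N$ the symmetry $Y$ is a vector field on
the space $M_N$ with coordinates $t,x,u,\ldots,u_N,v$. By (\ref{comm})
it preserves the distribution
$$
\cD_N=\langle\p_N,X_N\rangle,\qquad
X_N=\p_x+\sum_{j<N}u_{j+1}\p_j+\rho\cdot\p_v .
$$
For $N>k$ the distribution $\cD_N+[\cD_N,\cD_N]$ is the preimage of
$\cD_{N-1}$, which has rank two and is not integrable. Its Cauchy
characteristic is thus $\langle\p_N\rangle$. So $Y$ projects to
$M_{N-1}$ and preserves $\cD_{N-1}$. Repeating this step, we arrive at
the following statement.

\begin{Lemma}
\label{l1}
A geometric symmetry of (\ref{pot}) has $\tau=\tau(t)$ and is a vector
field on $M_k$ that preserves $\cD_k$. If $V=0$, the same holds on
$M_1$, so that $Y$ is a contact symmetry of (\ref{eq}).
\end{Lemma}

Next we find out when $Y$ can depend on the top potentials. Let
$k\ge2$ and put
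$$
e=\p_k,\quad X=X_k,\quad B=[e,X]=\p_{k-1}+\rho_k\cdot\p_v .
$$
The flow of $Y$ preserves $\cD^0=\langle e,X\rangle$ and its derived
distribution $\cD^1=\langle e,X,B\rangle$. We call a field
$a\cdot\p_v$ \emph{vertical} if $a$ does not depend on $v$. Commuting
it with $e$, $X$ or $B$ amounts to differentiating $a$. Note that
$[e,B]=c\cdot\p_v$.

Let $m\in\{0,1\}$ and $h=k-1-m$. The forms $\omega_i=du_i-u_{i+1}dx$
with $i\le h$ annihilate $\cD^m$, and $d\omega_i=dx\wedge\omega_{i+1}$
for $i\le k-2$. Hence, if $Z\in\cD^m$, $i<h$ and $\omega_i(W)=0$, then
$\omega_i([Z,W])=-Z(x)\,\omega_{i+1}(W)$. Now let $W$ be a commutator
of two fields from $\cD^m$, and let $W_j=\ad Z_1\cdots\ad Z_j\,W$,
where $Z_l\in\cD^m$ and $j\le h$. Induction on $j$ gives
\begin{equation}
\label{word}
\begin{array}{l}
\omega_i(W_j)=0\quad\mbox{for } i<h-j,\\[2mm]
\omega_{h-j}(W_j)=(-1)^jZ_1(x)\cdots Z_j(x)\,\omega_h(W).
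\end{array}
\end{equation}
Denote by $x^\theta,\omega_i^\theta$ the pull-backs of $x,\omega_i$ by
the flow of $Y$. Since $\cD^m$ is invariant, (\ref{word}) also holds
for $x^\theta,\omega^\theta_i$. There are two cases.

\medskip\noindent
{\bf Case 1:} $e\xi\not\equiv0$. At a point where $e\xi\ne0$, the ratio
$\lambda(\theta)=e(x^\theta)/X(x^\theta)$ is not constant. Take $m=0$,
$W=B$ and
$$
W_{j,b}=(\ad X)^{j-b}(\ad e)^bB,\qquad 0\le b\le j\le k-1 .
$$
By (\ref{word}), the form $\omega^\theta_{k-1-j}$ vanishes on
$W_{j',b}$ for $j'<j$. On $W_{j,b}$ it equals
$g_j(\theta)\lambda(\theta)^b$, where $g_j(\theta)\ne0$ for small
$\theta$. Hence all the $W_{j,b}$ are linearly independent at this
point. For $b\ge1$ we have $W_{j,b}=(X^{j-b}e^{b-1}c)\cdot\p_v$, and
the coefficient lies in $C(t)$. Counting these fields gives
\begin{equation}
\label{case1}
r\ge k(k-1)/2 .
\end{equation}

\medskip\noindent
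{\bf Case 2:} $e\xi\equiv0$. The field $[Y,e]$ lies in $\cD^0$ and
annihilates $x$. So the flow preserves $\langle e\rangle$, and
$e(x^\theta)=0$. Take $m=1$ and $W=[e,B]$. Then
$$
\omega^\theta_{k-2}(W)=-e(x^\theta)\,\omega^\theta_{k-1}(B)
+B(x^\theta)\,\omega^\theta_{k-1}(e)=0 .
$$
Let the covector $\alpha^\theta$ be the restriction of
$\omega_0^\theta$ to the $v$-directions. By (\ref{word}), it
annihilates all derivatives of $c$ along $e,X,B$ of order at most
$k-2$. On functions on $M_k$ we have $D=X+u_{k+1}e$. Therefore
\begin{equation}
\label{alpha}
\alpha^\theta\cdot D^jc=0,\qquad 0\le j\le k-2 .
\end{equation}
The same relations hold for
$$
\alpha=\frac{d\alpha^\theta}{d\theta}\Big|_{\theta=0}
=\p_v\eta_0-u_1\p_v\xi=\p_v\varphi .
$$

Suppose that $r<k$. Then $\alpha$ annihilates $C(t)$. Thus
$a(t)\cdot\p_v\varphi=0$, where $a(t)$ is the value of $c$ at any
fixed $x,u,\ldots,u_k$. Applying $D_t$ and using
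$D_t\varphi=\ell\varphi$, we get the same relation for all derivatives
of $a(t)$. By analyticity it holds for every constant vector $a(t_1)$.
These vectors span the directions of the top potentials, so $\varphi$
does not depend on them.

In Case 2 this last property implies that $Y$ descends to $V'$. Indeed,
let $\p$ be the derivative with respect to a top potential. Then
$\p\eta_j=u_{j+1}\p\xi$ for all $j$. As $\eta_k$ and $\xi$ do not
depend on $u_{k+1}$, we get $\p\xi=0$ and $\p\eta_j=0$. Applying $\p$
to (\ref{comm}) with $h=v^i$ shows that $\p\psi^i$ is constant. Now let
$v^i$ belong to $V'$, and consider the relations
$$
D\psi^i=Y\rho^i+\rho^iD\xi,\qquad D\eta_j=\eta_{j+1}+u_{j+1}D\xi
\quad(j<k).
$$
Their coefficients of $u_{k+1}$ give $e\psi^i=e\eta_j=0$. So the
right-hand side of the first relation is linear in $u_k$, and applying
$e^2$ to it yields $c\cdot\p_v\psi^i=0$. The top components of $c$ are
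independent over ${\mathbb R}$, hence $\p\psi^i=0$.

For $k\ge3$, inequality (\ref{case1}) excludes Case 1 when $r<k$. This
completes the proof of the first theorem, apart from the exactness
claim, which is proved in Examples 1 and 3.

\begin{Theorem}
\label{t1}
If $k\ge3$ and $r<k$, then every geometric symmetry of (\ref{pot})
descends to $V'$. Consequently, every geometric symmetry descends to
the conservation laws in $V$ of order at most $\max(p,2)$. This bound
is exact for every $p\ge1$.
\end{Theorem}

The borderline situation $p=r=k\ge4$ needs a closer look. Suppose that
$Y$ does not descend to $V'$. Since $k(k-1)/2>k$, we are in Case 2,
and $\alpha\ne0$. By (\ref{alpha}), at a given point all the covectors
$\alpha^\theta$ lie on one line. Direct calculation gives
\begin{equation}
\label{sword}
[B,[X,B]]=-(s+u_{k+1}\p_{k-1}c)\cdot\p_v .
\end{equation}
So the fields $(\ad X)^{k-2-b}(\ad B)^b[X,B]$, $b=1,2$, are vertical.
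By (\ref{word}), $\alpha^\theta$ takes on them the values
$g(\theta)\mu(\theta)^b$, where $g\ne0$ and
$\mu=B(x^\theta)/X(x^\theta)$. We have $\mu(0)=0$. If $\mu$ were not
identically zero, it would take two distinct nonzero values, and the
corresponding covectors would not be proportional. Hence
$B(x^\theta)=0$.

Now (\ref{word}) shows that $\alpha^\theta$ annihilates all
derivatives of the field (\ref{sword}) along $e,X$ of order at most
$k-3$. We already know this for $\p_{k-1}c=Bc$. Therefore
$\alpha\cdot D^js=0$ for $j\le k-3$. Together with (\ref{alpha}), this
means that $\alpha,D\alpha,\ldots,D^{k-3}\alpha$ annihilate $s$, $c$
and $Dc$. These covectors are independent, because
$D^j\alpha\cdot D^ic$ vanishes for $i+j<k-1$ and is nonzero for
$i+j=k-1$. Their common kernel is thus $\langle c,Dc\rangle$. We record
the conclusion.

\begin{Lemma}
\label{l2}
If $p=r=k\ge4$ and some geometric symmetry does not descend to $V'$,
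then $s\in\langle c,Dc\rangle$.
\end{Lemma}

So far the order of equation (\ref{eq}) has played no role. We now
relate it to $k\ge2$ and $p$. Let $f$ be an auxiliary function and
$f_i=D^if$. For $i\ge j$, integration by parts gives
\begin{equation}
\label{diag}
g\,f_if_j\simeq\sum_{j\le l\le(i+j)/2}
\kappa_{ijl}\,(D^{i+j-2l}g)\,f_l^2
\end{equation}
with constants $\kappa_{ijl}$. So every quadratic form in the $f_i$ is
equivalent to a diagonal one, and the Euler operator shows that the
latter is unique. The linearization $S=\sum_j(\p_j\gamma)D^j$ is
self-adjoint, and $fSf\simeq\sum\rho_{ij}f_if_j$. Hence
\begin{equation}
\label{S}
(-1)^kS=D^k\circ c\,D^k-D^{k-1}\circ s\,D^{k-1}
+(\mbox{order}\le2k-4).
\end{equation}
Linearizing (\ref{cosym}) and multiplying by $f$, we obtain
\begin{equation}
\label{second}
f\,D_t(S)f+2(Sf)(\ell f)+\gamma\sum_{i,j}F_{ij}f_if_j\simeq0,
\end{equation}
where $D_t$ acts on the coefficients of $S$.

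Consider the coefficient of $f_l^2$, $l=k+\lfloor n/2\rfloor$, in the
diagonal form of (\ref{second}). The first term contributes nothing,
since $l>k$. The second is equivalent to $2cf_kD^k(\ell f)$ up to terms
$f_if_j$ with $i+j\le2k+n-2$. It contributes $\pm2F_nc$ for even $n$,
and $\pm nF_nDc$ plus a scalar multiple of $c$ for odd $n$. By
(\ref{diag}), the third term contributes a combination of the
$D^{i+j-2l}\gamma$ with $i\le n$ and $j\le l$, so that
$i+j-2l\le n-l$. Consequently,
\begin{equation}
\label{rel}
\sum_{j=0}^b\beta_jD^j\gamma=
\begin{cases}c, & n\mbox{ even},\\ Dc+\beta c, & n\mbox{ odd},\end{cases}
\qquad b\le\lceil n/2\rceil-k,
\end{equation}
with scalar functions $\beta,\beta_j$. For odd $n$ assume that
$r\ge2$. Then the right-hand side is nonzero in both cases, so we may
take $b\ge0$ and $\beta_b\ne0$.

Put $M=k+b$ and $\Gamma=\langle\gamma,\ldots,D^b\gamma\rangle$. Let
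$A_N$ be the coefficient of $D^N$ in the operator
$$
(-1)^k\beta_b^{-1}\sum_j\beta_jD^j\circ S .
$$
Applying $\p_N$ to the left-hand side of (\ref{rel}) gives
$(-1)^k\beta_bA_N$ modulo $\Gamma$. We shall use the fact that a
$D$-invariant subspace containing $\gamma$ has dimension $p$.

Let $n$ be even, and apply $\p_N$ to (\ref{rel}) with $N=M+k-1>k$. By
(\ref{S}), $A_N\equiv M\,Dc$ modulo $c$, and so $Dc\in\Gamma$.
Differentiating (\ref{rel}) then gives $D^{b+1}\gamma\in\Gamma$. Thus
$\Gamma$ is $D$-invariant and $p\le b+1$.

Let $n$ be odd and $k\ge4$. Put $U=\Gamma+\langle c\rangle$ and
$U'=U+\langle D^{b+1}\gamma\rangle$. By (\ref{rel}), we have $Dc\in U$,
$DU\subset U'$ and
\begin{equation}
\label{chain}
D^2c\equiv\beta_bD^{b+1}\gamma\pmod U,\qquad
D^3c\equiv\beta_bD^{b+2}\gamma\pmod{U'} .
\end{equation}
Applying $\p_N$ to (\ref{rel}) shows that $A_N\in U$ for $N\ge k+2$,
and that $A_{k+1}\in U+\langle\p_kc\rangle$. Since $M\ge4$, we may take
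$N=M+k-2$, and (\ref{S}) gives
\begin{equation}
\label{c2}
\tbinom M2D^2c-s\in U .
\end{equation}
If $s\in\langle c,Dc\rangle$, then $D^2c\in U$. By (\ref{chain}), $U$
is then $D$-invariant and $p\le b+2$.

In general we use the next coefficient, $A_{M+k-3}$. It lies in $U$ if
$M\ge5$. The same is true if $M=4$. In that case $k=4$, $b=0$, and
$U=\langle c,Dc\rangle$ is invariant under $\p_6$. As $\ord s\le5$,
applying $\p_6$ to (\ref{c2}) gives $\p_4c\in U$, as required. Now
(\ref{S}) and (\ref{c2}) yield, modulo $U'$,
$$
A_{M+k-3}\equiv\tbinom M3D^3c-(M-1)Ds
\equiv\Bigl(\tbinom M3-(M-1)\tbinom M2\Bigr)D^3c .
$$
The numerical factor is nonzero, so $D^3c\in U'$. By (\ref{chain}),
$U'$ is $D$-invariant and $p\le b+3$. Combining these estimates with
the bound on $b$ in (\ref{rel}), we have the following.

\begin{Lemma}
\label{l3}
Let $k\ge2$.
\begin{itemize}
\item If $n$ is even, then $n\ge2k+2p-2$.
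\item If $n$ is odd and $r\ge2$, then $n\ge2k-1$, with equality only if
$\gamma\in\langle c,Dc\rangle$.
\item If $n$ is odd, $r\ge2$ and $k\ge4$, then $n\ge2k+2p-7$. If in
addition $s\in\langle c,Dc\rangle$, then $n\ge2k+2p-5$.
\end{itemize}
\end{Lemma}

Suppose now that $k\ge3$ and that some geometric symmetry does not
descend to $V'$. By Theorem \ref{t1}, $p\ge r\ge k$. Lemma \ref{l3}
gives $n\ge4k-2$ for even $n$, and $n\ge5$ for odd $n$ and $k=3$. For
odd $n$ and $k\ge4$ it gives $n\ge4k-5$: directly if $p>k$, and with
the help of Lemma \ref{l2} if $p=k$. In all cases $k\le K(n)$. So the
top potentials can be removed repeatedly as long as their order
exceeds $K(n)$. This proves the first part of our main result. The
second part is proved in Section 3.

\begin{Theorem}
\label{t2}
Let $n\ge3$, and let $K(n)$ be given by (\ref{K}). Every geometric
symmetry of every potential system (\ref{pot}) descends to the
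conservation laws in $V$ of order at most $K(n)$.

For every $n\ge3$ there is an equation (\ref{eq}) with a geometric
potential symmetry whose characteristic depends on the potential of a
conservation law of order $K(n)$, and which does not descend to lower
order.
\end{Theorem}
{\bf Note 1.} For $n=2$ all conservation laws have order at most one,
by Lemma \ref{l3} or by \cite{ibr}.

\noindent {\bf Note 2.} Nothing is assumed about integrability or about
the number of conservation laws. For an integrable third-order
equation, for instance, the whole hierarchy of densities of order
three and higher produces no new geometric potential symmetry.

\medskip
Let us return to the setting of \cite{z1}, where $p=1$. If $k\le1$,
then by \cite[Theorem 1]{ps} a contact transformation brings the
characteristic of the conservation law to $1$, so that we may take
$\rho=u$. The potential system becomes the scalar equation
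$v_t=\sigma(t,x,v_1,\ldots,v_n)$. The space $M_0$ has coordinates
$t,x,v,v_x$, and $\cD_0$ is its contact distribution. Lemma \ref{l1}
and Theorem \ref{t1} now give the complete picture for one potential.

\begin{Theorem}
\label{t3}
Let $Y$ be a geometric symmetry of the potential system of one
conservation law of order $k$.
\begin{itemize}
\item If $k\le1$, then $Y$ is a contact symmetry of a scalar evolution
equation equivalent to this system.
\item If $k=2$, then $Y$ is a vector field on the space of the six
variables $t,x,u,u_1,u_2,v$.
\item If $k\ge3$, then $Y$ is the lift of a contact symmetry of
(\ref{eq}), so it is not a potential symmetry.
\end{itemize}
\end{Theorem}
{\bf Note 3.} Potential symmetries do occur for $k=2$ (Example 1).
There the potential system contains the equation $v_x=u_2^2/2$. Hilbert
\cite{hil} proved that its solutions cannot be expressed through an
arbitrary function and finitely many of its derivatives. So this
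system cannot be rewritten as a scalar evolution equation, as it is in
\cite{z1}.

\medskip
All geometric potential symmetries of a given equation with $n\ge3$
can therefore be obtained as follows.
\begin{enumerate}
\item Find the conservation laws of order at most $K(n)$, and choose a
finite-dimensional space $V$ of them.
\item As long as $k\ge3$ and $r<k$, replace $V$ by $V'$.
\item Solve the determining equations for a symmetry of (\ref{pot})
that is a vector field on $M_k$ with $\tau=\tau(t)$.
\item Keep the solutions with $\p_v\varphi\ne0$.
\end{enumerate}

\section{Examples}

All our examples come from an auxiliary evolution equation for a
function $w(t,x)$. It has a space of conservation laws with
characteristics $\chi(x,w)$. It also has a point symmetry that fixes
$t$, acts on the $(x,w)$-plane by area-preserving affine maps, and
preserves the space of these characteristics. Since
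$d\rho\wedge dx=\chi\,dw\wedge dx$ at fixed $t$, the symmetry acts on
the conservation laws as it does on the $\chi$. So the Lie derivative
of each form $\rho\,dx+\sigma\,dt$ is a constant combination of these
forms plus a total differential. Hence the symmetry lifts to the
potentials, and the lift is geometric.

Suppose that the densities include $x^ag(w)$, $0\le a<k$, where
$g'\ne0$, and let $z^a$ be their potentials. Put
\begin{equation}
\label{cauchy}
u=\sum_{a=0}^{k-1}\frac{(-1)^ax^{k-1-a}}{a!\,(k-1-a)!}\,z^a .
\end{equation}
Then $u,\ldots,u_{k-1}$ are related to the $z^a$ by an invertible
linear map, and $u_k=g(w)$. The derivative $u_t$ is a combination of
the fluxes, so it is local in $u$. As $D^ku_t=g'(w)w_t$, the function
$u$ satisfies an equation (\ref{eq}) of the same order as the equation
for $w$. The remaining potentials are potentials of this equation.

\medskip\noindent
{\bf Example 1} ($n=3,4$). Let the graph of $w$ move with normal
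velocity $(h'/\kappa)''+(h\kappa)'$. Here $\kappa$ is the Euclidean
curvature, primes denote derivatives with respect to arc length, and
$h=1$ or $h=x^2+w^2$. The equation for $w$ has order $3$ or $4$,
respectively, and is invariant under rotations about the origin. For
$h=1$ it is the modified Korteweg--de Vries flow of curves \cite{gp}.

The functions $\chi=1,x,w$ satisfy $(\chi''/\kappa)'+\kappa\chi'=0$.
Integration by parts shows that they are characteristics of
conservation laws. Take $g=w$ and $k=2$. One potential remains, with
$v_x=u_2^2/2$. The rotation has $D^2\varphi=x+ww_1$, so
$\varphi=v+x^3/6$ up to terms linear in $x$. This settles $n=3,4$ in
Theorem \ref{t2} and $p=1$ in Theorem \ref{t1}.

For $h=1$ the potential system is
$$
u_t=\frac{u_3}{\sqrt{1+u_3^2}},\quad v_x=\frac{u_2^2}2,\quad
v_t=\frac{1+u_3^2+u_2u_4}{(1+u_3^2)^{3/2}},
$$
and the symmetry is
$$
Y=-u_2\p_x+\Bigl(v-u_1u_2+\frac{x^3}6\Bigr)\p_u
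+\frac{x^2-u_2^2}2\,\p_{u_1}+x\,\p_{u_2}
+\Bigl(xu_1-u-\frac{u_2^3}6\Bigr)\p_v .
$$

\medskip\noindent
{\bf Example 2} ($n=5$). The equation $w_t=D^3(w_2^{-2/3})$ can be
written as $w_t\,dx=-2\,d\kappa$, where
$\kappa=-\frac12D^2(w_2^{-2/3})$ is the equiaffine curvature. So it is
invariant under area-preserving affine maps (cf.\ \cite{cq}). All
polynomials in $x,w$ of degree at most two are characteristics. This
is obvious for $1,x,x^2$, and for $w,xw,w^2/2$ it follows from
$$
w_2^{-2/3}D^3(w,\,xw,\,w^2/2)=3D\bigl(w_2^{1/3}(1,\,x,\,w)\bigr).
$$
Taking $g=w$ and $k=3$, we obtain the equation
$$
u_t=u_5^{-2/3},
$$
which is known to be integrable \cite{ee}. The remaining densities are
$u_3^2/2$, $xu_3^2/2$ and $u_3^3/6$; call their potentials
$v^1,v^2,v^3$. The shear $w\p_x$ has $D^3\varphi=-ww_1$. Hence
$\varphi=v^2-xv^1$ up to a polynomial in $x$. This settles $n=5$.

\medskip\noindent
{\bf Example 3} ($n\ge6$). Fix $k\ge2$. We look for equations that are
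invariant under $w\mapsto w+\theta$ and have the characteristics $x^a$
and $x^aw$, $0\le a<k$. Take $g=w^2/2$ with $w>0$. The remaining
potentials satisfy $v^a_x=x^a\sqrt{2u_k}$, so $p=r=k$. Up to functions
of $t$, the translation of $w$ acts by $Yz^a=v^a$. Thus $\varphi$ is the
sum (\ref{cauchy}) with $v^a$ in place of $z^a$, up to a function of
$t,x$. It depends on potentials of order $k$. It remains to construct
such equations of the required orders.

Put $h_j=w_j/j!$ and $T_m=\det(h_{m+i-a})_{0\le i,a<m}$, with $T_0=1$.
Passing to Taylor coefficients shows that the Wronskian of the
functions $x^a,x^aw$ with $a<m$ is a nonzero constant times $T_m$. The
polynomial $T_m$ has order $2m-1$. It is linear in $h_{2m-1}$, with
coefficient $\pm T_{m-1}$.

Let $L$ be the real span of $x^a,x^aw$ with $a<k-1$. Let $\Lambda$ be
the monic operator of order $2k-2$ with kernel $L$. Its coefficients
have order at most $2k-2$ and are invariant under $w\mapsto w+\theta$.
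Put
$$
f_1=\Lambda(x^{k-1}),\quad f_2=\Lambda(x^{k-1}w),\quad \zeta=f_2/f_1 .
$$
The function $f_1$ is invariant, and $\zeta\mapsto\zeta+\theta$. The
standard factorization of Wronskians gives
$D\zeta=\mbox{const}\cdot T_k/(T_{k-1}f_1^2)$, so $\ord D\zeta=2k-1$.

Consider the equation
\begin{equation}
\label{fam}
w_t=\Lambda^*R,\qquad R=DG/f_1 .
\end{equation}
All elements of $L$ are its characteristics. So are $x^{k-1}$ and
$x^{k-1}w$, provided that $f_2R=\zeta DG\simeq0$. The equation is
invariant if $DG$ is. Its order is $\ord R+2k-2$ when
$\ord R\ge2k-2$, and at most $4k-4$ otherwise. Hence the choices
$$
G=\zeta,\qquad G=1/D\zeta,\qquad G=w_{2k+1}/D\zeta
$$
give equations of orders $4k-3$, $4k-2$ and $4k$. This settles all
$p\ge2$ in Theorem \ref{t1}. It also settles all $n\ge6$ in Theorem
\ref{t2}, except for $n=4k-5$ with $k\ge3$.

For these last values we use Pad\'e approximants. Let $y$ be an
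auxiliary variable. From each of the functions $y^{k-1}$ and
$y^{k-1}w(y)$ subtract the element of $L$ that has the same Taylor
polynomial of degree $2k-3$ at $y=x$. Write the results as
$$
E_i(y)=P_i(y)+Q_i(y)w(y),\quad i=1,2,
$$
where $P_i,Q_i$ are polynomials of degree less than $k$. Their
coefficients are rational functions of $x,w,\ldots,w_{2k-3}$. The
function $E_i$ vanishes to order $2k-2$ at $y=x$, and its next
derivative there is $f_i$.

Let $D$ act on the coefficients. Then $DE_i\in L$, and differentiating
the vanishing conditions shows that $DE_i$ is $f_i$ times one and the
same element of $L$. So $f_2DE_1=f_1DE_2$. With $q_i=Q_i(x)$ and
$Q=f_2Q_1-f_1Q_2$, this gives
\begin{equation}
\label{q}
f_2q_1-f_1q_2=Q(x),\qquad f_2Dq_1-f_1Dq_2=Q'(x).
\end{equation}

The nonzero function $f_2E_1-f_1E_2$ vanishes to order $2k-1$ at $y=x$.
Hence the Taylor coefficients $Q^{[a]}$ of $Q$ at $x$ satisfy
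$$
\sum_{a=0}^{k-1}Q^{[a]}h_{k+i-a}=0,\qquad 0\le i\le k-2 .
$$
By Cramer's rule, $Q(x)\ne0$ and $Q'(x)/Q(x)=-T^+/T_{k-1}$. Here $T^+$
is obtained from $T_{k-1}$ by raising the indices in the first column
by one. A Toeplitz matrix is symmetric about its antidiagonal, so we
may raise the indices in the last row instead. The rule for
differentiating a Wronskian then gives $DT_{k-1}=(2k-2)T^+$.

Put $\nu=|T_{k-1}|^{1/(2k-2)}$. Then $D\nu/\nu=-Q'(x)/Q(x)$, and
(\ref{q}) yields
$$
f_2D(\nu q_1)=f_1D(\nu q_2).
$$
So $G=\nu q_1$ satisfies $\zeta DG\simeq0$. It is invariant, because
translating $w$ does not change $Q_1$. As $\ord R\le2k-2$, equation
(\ref{fam}) has order $n\le4k-4$.

To find $n$, note that $\nu$ is not rational, since $T_{k-1}$ has
degree one in $w_{2k-3}$. The $q_i$ do not both vanish, so $R$ is
$\nu$ times a nonzero rational function. The kernel of $\Lambda^*$
consists of rational functions, namely combinations of minors of the
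Wronskian divided by $T_{k-1}$. Hence $\Lambda^*R$ is also $\nu$ times
a nonzero rational function. It therefore depends on $w_{2k-3}$, and
$n\ge3$.

The inequalities derived just before Theorem \ref{t2} now apply. They
show that $n$ is odd, that $n=4k-5$ if $k\ge4$, and that
$n\in\{5,7\}$ if $k=3$. For $k=3$ the covector $(x^2,-2x,1)$
annihilates $c=-w^{-3}(1,x,x^2)$ and $Dc$. Its value on
$\gamma=-D^3\bigl(w^{-1}(1,x,x^2)\bigr)$ is $-6D(1/w)\ne0$. By Lemma
\ref{l3}, $n\ne5$, so $n=7$. The proofs of Theorems \ref{t1} and
\ref{t2} are complete.

\section{Concluding Remarks}

Conservation laws of order two and higher do give potential symmetries
that lie outside the setting of \cite{z1}, but only in a narrow range.
To contribute in order $k\ge3$, they must come at least $k$ at a time,
and the equation must have order about $4k$ or more. As a result, all
geometric potential symmetries of an equation of order $n\ge3$ act on
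derivatives of order at most $K(n)$ and on the corresponding
potentials.

The restriction to geometric symmetries is used from Lemma \ref{l1}
onwards. We make no claim about generalized nonlocal symmetries, such
as those typically produced by recursion operators. We have also
considered only potentials of local conservation laws, because the
bracket calculations need the densities to be independent of $v$.
Iterated potentials and pseudopotentials would require other
arguments.

Finally, we have not listed the equations that attain the bounds.
Examples 1 and 2 suggest looking for them among invariant flows of
plane curves.

\end{document}
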